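**Highlights**

Claude

*Autonomous unpublished manuscript*

- At large forcing amplitude $b$, the quasiperiodically forced Arnold map loses its incommensurate motion at nonlinearity of exact order $b^{-1/2}$.
- At a large constant multiple of this scale, most parameters have a strange nonchaotic attractor.
- On these attractors the weighted Birkhoff average provably converges slowly.

# The Onset of Weak Chaos in Strongly Forced Circle Maps

**Abstract.** Meiss and Sander computed the proportions of the orbit types of the sinusoidally forced Arnold circle map. They saw that weak chaos begins at smaller nonlinearity $a$ as the forcing amplitude $b$ grows. We prove that the onset has exact order $b^{-1/2}$ for every forcing frequency of bounded type, including the golden mean. When $b$ is large and $a\sqrt b$ is small, the map is smoothly conjugate to a Diophantine rotation for most values of the drift. When $a\sqrt b$ is a large constant, most values instead give a strange nonchaotic attractor, with Lyapunov exponent close to $-a^2/4$. The weighted Birkhoff average converges faster than any power in the first case, and no faster than the first power in the second.

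## 1. Introduction

Three kinds of motion are commonly observed in invertible, quasiperiodically forced circle maps: resonant, incommensurate, and motion on a strange nonchaotic attractor (SNA) [DGO, FKP]. Meiss and Sander [MS] used the weighted Birkhoff average (WBA) to measure their proportions in the forced Arnold map. They call an orbit *weakly chaotic* if its WBA converges slowly but its Lyapunov exponent is not positive. In their computations the incommensurate proportion becomes small where weak chaos begins, and this point moves toward zero as the forcing grows. They do not obtain a law for it.

In this paper we prove such a law. A heuristic suggests the answer. At forcing amplitude $b$ and small nonlinearity $a$, the widths of the primary tongues are given by Bessel functions [GFPS]. Of order $b$ tongues have widths of order $ab^{-1/2}$, so Chirikov's overlap criterion [Ch] points to $a\asymp b^{-1/2}$. We show that this is the correct scale, and that weak chaos, rather than mode-locking, takes over there.

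The closest rigorous results on SNAs in nonlinear circle maps are those of Jäger [J1, J2], Wang and Jäger [WJ], and Rajasekar [Ra]. They require strong contraction or sharply peaked forcing. On the regular side, KAM and invariant curve theorems apply to small perturbations of rotations [H1, KWYZ, DO]. These results do not locate the transition. In our regime each fiber map tends to a rotation, while the derivatives of the perturbation with respect to the forcing phase are unbounded.

Several of our tools adapt known ideas:

- the second-order Euler estimate of rough path theory [Da];
- renormalization of commuting pairs [AK];
- producing random phases by averaging over shifts [B2];
- excluding parameters from a finite-scale estimate [Kr], and controlling expansion by monotonicity in the parameter [GK];
- bounding the measure of spectral gaps by counting them [B1].

In §2 we state the theorem and a short-time estimate. We treat regular orbits in §3. In §4 we give a finite-time criterion for weak chaos, and in §5 we verify it for most parameters. We conclude in §6. Appendix A treats the WBA, and Appendix B the exponential sums.

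## 2. Forced Circle Maps: Background

### 2.1. Orbit Types

We study the torus map
$$x'=x+\Omega+\frac a{2\pi}\sin2\pi x+\frac b{2\pi}\sin2\pi\vartheta,\qquad \vartheta'=\vartheta+\gamma,\tag{1}$$
with $0<a<1$. The parameters $(a,b,\Omega,\gamma)$ are $(a_1,a_2,\Omega_1,\Omega_2)$ in [MS].

Write $\|t\|$ for the distance to $\mathbb Z$, and $e(t)=e^{2\pi it}$. We fix $\gamma\in(0,1)$ of bounded type, so that $\|n\gamma\|\ge c/|n|$ for $n\ne0$. Any $N$ consecutive multiples of $\gamma$ are then $c/N$-separated and $C/N$-dense modulo one. Positive constants $c,C$ may depend on $\gamma$ and change from line to line.

Put
$$B=\frac b{2\sin\pi\gamma},\qquad \kappa=a\sqrt B .$$
The substitution $\theta=\vartheta-\frac\gamma2-\frac14$, $x=y+\frac B{2\pi}\sin2\pi\theta$ (compare [GFPS, DO]) turns the fiber map into
$$F_{\theta,\Omega}(y)=y+\Omega+\frac a{2\pi}\sin(2\pi y+B\sin2\pi\theta).$$
Let $F^n_{\theta,\Omega}$ be the composition along $\theta,\dots,\theta+(n-1)\gamma$. All orbits have the same rotation number $\rho(\Omega)$, which is continuous and nondecreasing [H2].

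The WBA uses the weight $\Psi(s)=\exp(-1/(s(1-s)))$ on $(0,1)$, extended by zero. Average the displacement $x'-x$ over $T$ iterates with weights proportional to $\Psi(t/T)$, and again over the next $T$ iterates. As in [MS], the absolute difference of the two averages is denoted $10^{-\mathrm{dig}_T}$.

We call $\Omega$ **incommensurate** if (1) is $C^\infty$-conjugate to a Diophantine translation. In that case $\mathrm{dig}_T/\log_{10}T\to\infty$ for every orbit [DY].

We call $\Omega$ **weakly chaotic** if all of the following hold.

- **(W1)** There is a measurable invariant graph $y=u(\theta)$ with exponent $\lambda=\int\log F_\theta'(u(\theta))\,d\theta<0$. It attracts Lebesgue-almost every orbit exponentially.
- **(W2)** On no arc does $u$ agree almost everywhere with a continuous function.
- **(W3)** The map has sensitive dependence on initial conditions at every point.
- **(W4)** Almost every orbit has $\liminf_{T\to\infty}\mathrm{dig}_T/\log_{10}T\le1$.

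Let $P_{\rm inc}(a,b)$ and $P_{\rm weak}(a,b)$ be the measures of these two disjoint subsets of $[0,1]$.

**Theorem 1.** *For every $\varepsilon>0$ there are $0<\kappa_-<\kappa_+$ with the following properties.*

*(i) For all sufficiently large $B$ and all $\kappa\le\kappa_-$, we have $P_{\rm inc}\ge1-\varepsilon$.*

*(ii) For each $\kappa\ge\kappa_+$ and all sufficiently large $B$, depending on $\kappa$, there is a set of $\Omega\in[0,1]$ of measure at least $1-\varepsilon$ that are weakly chaotic and satisfy*
$$\rho(\Omega)\notin\mathbb Q+\mathbb Q\gamma,\qquad |\lambda+a^2/4|\le\varepsilon a^2 .$$

Taking $\varepsilon<\min(p,1-p)$ gives the onset law. For every level $0<p<1$, as $b\to\infty$,
$$\inf\{a:P_{\rm inc}(a,b)\le p\}\asymp b^{-1/2},\qquad \inf\{a:P_{\rm weak}(a,b)\ge p\}\asymp b^{-1/2}.\tag{2}$$

### 2.2. Short-Time Dynamics

From now on $B$ is large. Probabilities and $L^p$ norms refer to uniformly distributed $(\theta,\Omega)\in[0,1)^2$. In the rotating frame $\eta_n=y_n-n\Omega$,
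$$\eta_{n+1}=\eta_n+a\sum_{\alpha=\pm1}V_\alpha(\eta_n)z_n^\alpha,\tag{3}$$
where
$$V_\alpha(\eta)=\frac{\alpha\,e(\alpha\eta)}{4\pi i},\qquad z_n=e(n\Omega)\,e^{iB\sin2\pi(\theta+n\gamma)}.$$
For an integer interval $I=[m,n)$, let $\Phi_I$ be the map $\eta_m\mapsto\eta_n$. Define
$$X_I^\alpha=a\sum_{j\in I}z_j^\alpha,\qquad Y_I^{\alpha\beta}=a^2\sum_{j,k\in I,\ j<k}z_j^\alpha z_k^\beta,$$
$$E_I=\mathrm{id}+\sum_\alpha X_I^\alpha V_\alpha+\sum_{\alpha,\beta}Y_I^{\alpha\beta}V_\alpha V_\beta'.$$
We also evaluate these objects at $(\theta+s/B,\Omega+\omega/B)$, with $s,\omega$ complex. Appendix B proves the following square-root cancellation.

**Lemma 2.** *If $I\subset[0,CB]$, then with suprema over $|s|,|\omega|\le4$,*
$$\big\|\sup|X^\alpha_I|\big\|_3\le Ca|I|^{1/2},\qquad \big\|\sup|Y^{\alpha\beta}_I|\big\|_{3/2}\le Ca^2|I| .$$

**Lemma 3.** *Let $N\le CB$ be a power of two. There is $Q=Q_N(\theta,\Omega)\ge0$ with $\mathbb EQ^3\le C(a^2N)^{3/2}$ such that, if $Q$ is at most a small constant $c_0$,*
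$$|\Phi_I(\eta)-\eta|\le CQ\quad\text{for all }I\subset[0,N),\qquad |\Phi_{[0,N)}(\eta)-E_{[0,N)}(\eta)|\le CQ^3 .$$
*These bounds hold for $|s|,|\omega|\le4$ and $|\operatorname{Im}\eta|\le2$.*

*Proof.* Let $w_I$ be the largest of the suprema of $|X_I^\alpha|$ and $|Y_I^{\alpha\beta}|^{1/2}$. Set
$$Q^3=\sum_{I\subset[0,N)\text{ dyadic}}(N/|I|)^{1/4}w_I^3 .$$
Lemma 2 gives the bound on $\mathbb EQ^3$. Put $Q_j=(2^j/N)^{1/12}Q$, so that $\sum_jQ_j\le CQ$. For dyadic $I$ of length $2^j$, the sum of $w^3$ over its dyadic subintervals is at most $Q_j^3$.

If $I',I''$ are the two halves of $I$, then
$$X_I=X_{I'}+X_{I''},\qquad Y_I^{\alpha\beta}=Y_{I'}^{\alpha\beta}+Y_{I''}^{\alpha\beta}+X_{I'}^\alpha X_{I''}^\beta .$$
Taylor's formula therefore gives $|E_{I''}\circ E_{I'}-E_I|\le C(w_{I'}^3+w_{I''}^3)$ on any fixed strip.

Let $r_I=\sup|\Phi_I-E_I|$ on the strip $|\operatorname{Im}\eta|\le4-C\sum_{i<j}Q_i$. Then $r_I=0$ for singletons, and
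$$r_I\le r_{I''}+(1+CQ_{j-1})r_{I'}+C(w_{I'}^3+w_{I''}^3).$$
Since $\prod_j(1+CQ_j)\le2$, induction gives $r_I\le CQ_j^3$ and $|\Phi_I-\mathrm{id}|\le CQ_j$. The second bound keeps the compositions inside the stated strips. Finally, any interval is a union of dyadic ones, at most two of each length. ∎

Call the block $[m,m+N)$ **calm** if $Q_N(\theta+m\gamma,\Omega)\le c_0$. Its maps are conjugate, by the rotation $m\Omega$, to those in Lemma 3. By Cauchy's estimates we may choose $c_0$ so that, for real $|s|,|\omega|\le3$, all maps $\Phi_I$ in a calm block are within $1/8$ of the identity in $C^2$. They, and the corresponding iterates of $F$, are $C$-Lipschitz functions of $(s,\omega)$ with values in $C^1$.

We divide the range $0\le\Omega\le1$ into $\lceil B\rceil$ equal intervals, called **cells**.

## 3. Regular Orbits

We use the KAM theorem in the following form; see [Ka, Theorem 3.1 and its proof] and [H1, Annexe].

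> Let $\nu>0$, and let $v\in\mathbb R^2$ satisfy $\|m\cdot v\|\ge\nu|m|^{-3}$ for all $m\in\mathbb Z^2\setminus\{0\}$. Suppose a smooth torus diffeomorphism has rotation vector $v$ and is sufficiently $C^r$-close to the translation by $v$. Then it is smoothly conjugate to that translation. The order $r$ and the required closeness depend only on $\nu$. The conjugacy tends to the identity in $C^1$ as the perturbation tends to zero.

*Proof of Theorem 1(i).* Choose consecutive convergents $p/q$ and $p'/q'$ of $\gamma$ so that $\ell=q\gamma-p$ satisfies $c/B\le|\ell|\le1/(2B)$. Then
$$q'\gamma-p'=-\gamma'\ell,\qquad q'+\gamma'q=1/|\ell|,$$
where the continued fraction of $\gamma'\in(0,1)$ is a tail of that of $\gamma$.

Let $N$ be the least power of two with $N\ge q'$. By Lemma 3 and Markov's inequality, all but a proportion $C\kappa^{3/2}$ of the cells contain a point $\Omega_0$ with $Q_N(\theta_0,\Omega_0)\le\sqrt\kappa$ for some $\theta_0$. Fix such a cell $\mathcal J$, and let $\Omega\in\mathcal J$.

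*Renormalization.* Put $\theta=\theta_0+\ell t$, $k=\lfloor q\Omega_0\rfloor$ and $k'=\lfloor q'\Omega_0\rfloor$. The plane maps
$$G_1(t,y)=(t+1,F^q_\theta(y)-k),\qquad G_2(t,y)=(t-\gamma',F_\theta^{q'}(y)-k')$$
commute. By Lemma 3, on $|t|\le6$ they are within $C_r\sqrt\kappa$ in $C^r$ of the translations by $(1,v)$ and $(-\gamma',v')$. Here $v=q\Omega-k$ and $v'=q'\Omega-k'$ are bounded.

Write $G_{1,t}$ for the fiber maps of $G_1$. For $0\le t\le1$, define $H_t$ by convex interpolation with a smooth cutoff, so that $H_t=\mathrm{id}$ near $t=0$ and $H_t=G_{1,t-1}^{-1}+v$ near $t=1$. Extend it by $H_{t+1}\circ G_{1,t}=H_t+v$.

In the coordinate $H_t(y)-vt$, the map $G_1$ is the unit horizontal shift. Hence $G_2$ descends to a torus map $\widehat G$, which is $C_r\sqrt\kappa$-close to the translation by $(-\gamma',v'+\gamma'v)$. The maps $G_2^nG_1^{\lfloor n\gamma'\rfloor}$ keep $t$ bounded, and following them shows that $\widehat G$ has rotation vector $(-\gamma',\widehat\rho)$ with
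$$\widehat\rho=\rho/|\ell|-k'-\gamma'k .$$
In particular $|\rho-\Omega|\le C\sqrt\kappa/B$ on $\mathcal J$.

*Linearization.* Let $\mathcal D\subset\mathcal J$ be the set where $(-\gamma',\widehat\rho)$ satisfies the Diophantine condition with a small constant $\nu$. In a bounded interval this condition excludes values of $\widehat\rho$ of measure at most $C\nu$. Therefore
$$|\rho(\mathcal D)|\ge(1-C\nu-C\sqrt\kappa)|\mathcal J| .\tag{4}$$

For small $\kappa$ and $\Omega\in\mathcal D$, the KAM theorem linearizes $\widehat G$. The horizontal displacement of the conjugacy is a continuous invariant function, hence constant, so we may take the conjugacy to preserve $t$.

Because $|qp'-pq'|=1$, the maps $G_1$, $G_2$ and the unit vertical shift generate the same group as the lifted original map and its deck transformations. This whole group is thus conjugated to translations. After one more shear we obtain a smooth fiberwise diffeomorphism $h$, periodic in $\theta$, with
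$$h(\theta+\gamma,F_\theta(y))=h(\theta,y)+\rho .\tag{5}$$
The vector $(\gamma,\rho)$ is Diophantine, since $(1,\gamma,\rho)/|\ell|$ is the image of $(1,\gamma',\widehat\rho)$ under a unimodular integer matrix.

*Measure.* As $\kappa\to0$ with $\nu$ fixed, $\partial_yh=1+o(1)$ on $|t|\le1$, uniformly in $B$. The first $q'$ images of this arc cover the circle. By (5) and Lemma 3, the same estimate then holds everywhere.

Since $F_{\theta,\Omega'}=F_{\theta,\Omega}+\Omega'-\Omega$, equation (5) gives
$$|\rho(\Omega')-\rho(\Omega)|\le(1+o(1))|\Omega'-\Omega|\qquad(\Omega\in\mathcal D).$$
With (4), this yields $|\mathcal D|\ge(1-C\nu-o(1))|\mathcal J|$. Choose $\nu$, and then $\kappa_-$. ∎

## 4. Weak Chaos

In this section $\kappa$ is large. Appendix A proves the following reduction.

**Lemma 4.** *If (W1) holds and $\rho\notin\mathbb Z+\mathbb Z\gamma$, then (W2)–(W4) hold.*

### 4.1. Collapse

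A circle diffeomorphism $g$ is an **$h$-collapse** if there are closed arcs $S,U$ of length at most $h$ with $g(\mathbb T\setminus S)\subset U$. Its inverse is then an $h$-collapse with $S$ and $U$ exchanged.

We call $g$ **mild** if $|g'-1|\le\frac14$ and $|g''|\le\frac14$. A **chain** is a sequence $g_1,\dots,g_m$ of mild maps, and a **window** is a composition of consecutive members. An orbit is **$R$-steady** if every window has derivative at most $R$ along it. A backward orbit is an orbit of the inverse chain, and its steadiness refers to the inverse maps.

**Lemma 5.** *Let $R\ge\max(m,100)$ and $h\le R^{-14}$.*

*(a) Perturb each $g_j$ by at most $\epsilon\le R^{-5}$ in $C^1$, and move one point of an $R$-steady orbit by at most $\epsilon$. From then on, the new orbit stays within $R^3\epsilon$ of the old one. The derivative of each window along it changes by a factor of at most two. The same holds backward.*

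*(b) An $R$-steady orbit enters any $h$-collapse window outside $S$, and so leaves it in $U$. Two $R$-steady orbits through such a window end within $h^{1/2}$ of each other.*

*(c) Suppose the chain has an $R$-steady orbit, an $R$-steady backward orbit, and $2k+1$ disjoint $h$-collapse windows. Then its composition is an $h^{k/2}$-collapse.*

*Proof.* (a) Mild maps and their inverses have first derivative in $[\frac12,2]$ and second derivative bounded by one. The inverses are perturbed by at most $4\epsilon$. While the deviation is at most $R^3\epsilon$, the logarithms of the derivatives change by at most $3mR^3\epsilon<\log2$ in total. The next deviation is then at most $8R(m+1)\epsilon\le R^3\epsilon$, which closes the induction.

(b) If the orbit entered in $S$, then by (a) the image of $S$ would have length at most $2Rh<1-h$. This is impossible. The second statement follows from (a), since $R^3h\le h^{1/2}$.

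(c) At the entrance to a collapse window, the $R^{-5}$-neighborhood of the steady orbit contains an arc of length $R^{-5}/2$ that misses $S$. By (a), the derivative of that window along the orbit is at most $4R^5h$.

The derivative from the end of the middle window to the end of the chain is therefore at most $R^{k+1}(4R^5h)^k\le Rh^{k/2}$. The arc $U$ of the middle window contains the orbit, so its final image has length at most $2hRh^{k/2}\le h^{k/2}$. The backward orbit gives the same bound for the initial preimage of the middle arc $S$. ∎

### 4.2. Dependence on the Drift

Set $K=\kappa^8$, and let $N_1$ be the power of two in $[B/K,2B/K)$. A cell is **tame** if, for all $\theta$, all $\Omega$ within $1/B$ of the cell, and all $n\le N_1$, the map $F^n_{\theta,\Omega}$ is mild and depends $C$-Lipschitz continuously on $(B\theta,B\Omega)$ in $C^1$.

All but a proportion $C/\kappa$ of the cells are tame. Indeed, the arcs of radius $1/B$ about $\theta+m\gamma$, $0\le m\le CB$, cover the circle. It thus suffices that the $CK$ blocks $[jN_1,(j+2)N_1)$ in this time range be calm for one $(\theta,\Omega)$ over the cell. This fails with probability at most $CK(\kappa^2/K)^{3/2}=C/\kappa$.

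If $D_{i,n}$ is the derivative along an orbit from time $i$ to time $n$, then
$$\partial_\Omega y_n=\sum_{i=1}^nD_{i,n}.\tag{6}$$

**Lemma 6.** *Fix a tame cell $\mathcal J$ and a point $(\theta,y)$. Form a chain by cutting $[0,n)$ into $m$ pieces of length at most $N_1$. Then $F^n_{\theta,\Omega}(y)$ varies by at most $Cm$ over $\mathcal J$. For $R\ge2$, the orbit of $y$ is $R$-steady outside a subset of $\mathcal J$ of measure at most $CKm^2/(BR)$. The same holds backward.*

*Proof.* Each piece increases the distance between two lifted orbits with parameters in $\mathcal J$ by at most $1+C$. This gives the first claim.

A window $[i,l)$ with $D_{i,l}>R$ is longer than $N_1$. The $N_1$ terms of (6) following $i$ then give $\partial_\Omega y_l\ge N_1R/2$. Since $\int_{\mathcal J}\partial_\Omega y_l\,d\Omega\le Cm$, Markov's inequality and a sum over the $m$ endpoints $l$ give the second claim.

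For backward orbits, use $-\partial_\Omega y_i=\sum_{t>i}D_{i,t}^{-1}$ and the $N_1$ terms ending at $t=l$. ∎

**Lemma 7.** *Let $\Omega$ lie in a tame cell, and let $w=16Kh/B\le1/B$. Suppose that, for some $\theta$, two disjoint time intervals give $h$-collapses, and that the intervening map takes a point of the first arc $U$ into the second arc $S$. Then $\rho(\Omega+w)>\rho(\Omega-w)$.*

*Proof.* Collapses are not mild, so both intervals are longer than $N_1$. For $n\ge N_1$, (6) gives $\partial_\Omega F^n\ge N_1/2$. Use half of $w$ on the first $N_1$ steps, and the other half on the whole interval. This gives
$$F^n_{\Omega+w}(y)\ge F^n_\Omega(y+2h)+2h,\qquad F^n_{\Omega-w}(y)\le F^n_\Omega(y-2h)-2h .$$

Start two orbits, with parameters $\Omega\pm w$, at any common point at the beginning of the first collapse. After it they enclose a lift of $U$. At the beginning of the second they therefore enclose a lifted point of $S$. After the second they differ by more than one.

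This strict inequality holds for all starting points, and persists on an arc of $\theta$. That arc is visited with positive frequency, so the rotation numbers differ. ∎

### 4.3. A Finite-Time Criterion

Let $A$ be a large constant depending only on $\gamma$. We say that $\Omega$ **collapses at scale $\tau$** if there are $\theta$, $\xi$ and $n\le B/\tau$ such that
$$F^n_{\theta',\Omega'}\text{ is a }\tau^A\text{-collapse with }\xi\notin S\quad\text{whenever }|\theta'-\theta|,\ |\Omega'-\Omega|\le\tau/B .$$
Define
$$\tau_0=1/K,\qquad\tau_{r+1}=\tau_r^{61},\qquad n_r=\lceil B\tau_r^{-2}\rceil,\qquad w_r=16K\tau_r^A/B .$$

**Proposition 8.** *Let $\mathcal G_0$ be the set of $\Omega$ in tame cells that collapse at scale $\tau_0$ and satisfy $\rho(\Omega+w_0)>\rho(\Omega-w_0)$. There is $\mathcal G\subset\mathcal G_0$ with $|\mathcal G_0\setminus\mathcal G|\le C\tau_0$ such that, for $\Omega\in\mathcal G$:*

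*(a) there is a measurable invariant graph $u$, and if its exponent is negative then (W1) holds;*

*(b) $\rho(\Omega)\notin\mathbb Q+\mathbb Q\gamma$.*

*Moreover, outside a subset of $\mathbb T\times\mathcal G$ of measure $C\tau_0$,*
$$\|u(\theta)-F^{n_0}_{\theta-n_0\gamma}(0)\|\le2\tau_0^{A/2}.\tag{7}$$

*Proof. Step 1: passing to smaller scales.* Write $\tau=\tau_r$. Divide the tame cells into intervals $\mathcal J'$ of length between $\tau/(2B)$ and $\tau/B$. Suppose $\mathcal J'$ contains a point that collapses at scale $\tau$. Then there is an arc $\Theta$ of length $2\tau/B$ such that $F^n$ is a $\tau^A$-collapse, with $\xi\notin S$, throughout $\Theta\times\mathcal J'$.

Every orbit of the rotation enters the middle half of $\Theta$ within time $CB/\tau$. So, for any fixed $\theta$, the interval $[0,n_r)$ contains 245 disjoint collapse windows that start in this middle half. Cut $[0,n_r)$ into at most $\tau^{-4}$ pieces of length at most $N_1$, with cuts at the ends of these windows.

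Put $R=\tau^{-12}$. By Lemma 6, the forward and backward orbits of $0$ are $R$-steady outside a subset of $\mathcal J'$ of measure $C\tau^3/B$. Also discard the points within $\tau^{61}/B$ of the ends of $\mathcal J'$.

For the remaining $\Omega$, changes of $\theta$ and $\Omega$ by at most $\tau^{61}/B$ preserve the collapse windows. By Lemma 5(a) they leave both orbits $2R$-steady. Lemma 5(c) with $k=122$ shows that $F^{n_r}$ is a $\tau^{61A}$-collapse, and Lemma 5(b) gives $0\notin S$.

Thus $\Omega$ collapses at scale $\tau_{r+1}$. The measure discarded at this step is at most $C\tau_r$. We keep only those $\Omega\in\mathcal G_0$ that collapse at every scale $\tau_r$.

*Step 2: the graph.* Fix two initial points and two times $n,n'\in[n_r,n_{r+1}]$. Consider the orbits that start at times $-n$ and $-n'$ and end over the same $\theta$. Their last $n_r$ steps contain a $\tau_r^A$-collapse window, which can be chosen independently of $\Omega\in\mathcal J'$.

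By Lemma 6, both orbits are $\tau_{r+1}^{-12}$-steady outside a set of $(\theta,\Omega)$ of measure $C\tau_r$. If $A\ge61\cdot168$, Lemma 5(b) shows that they end within $\tau_r^{A/2}$ of each other.

By Borel–Cantelli, $F^{n_r}_{\theta-n_r\gamma}(0)$ converges in $\mathbb T$ almost everywhere to some $u(\theta)$, and (7) holds. Comparing the times $n_r$ and $n_r+1$ proves invariance. Comparing initial points shows that $F^{n_r}_{\theta-n_r\gamma}(y)\to u(\theta)$ for almost every $(\theta,y)$.

Suppose $\lambda<0$. The ergodic theorem and the boundedness of $(\log F')'$ give, for almost every $\theta$, a neighborhood of $u(\theta)$ that contracts exponentially. The measure of the set of points that lie in such a neighborhood at time $n_r$ tends to one. This proves (a).

*Step 3: counting tongues.* Call $\Omega$ **$r$-deep** if $\rho$ is constant on $[\Omega-w_r,\Omega+w_r]$. Return to the data $\mathcal J',\Theta,n,\xi$ of Step 1.

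For $\theta\in\Theta$, let $t(\theta)\le CB/\tau$ be the first time $t\ge n$ with $\theta+t\gamma\in\Theta$. This function is constant on each of at most $C$ subarcs. Indeed, the first $CB/\tau$ preimages of an endpoint of $\Theta$ are $c\tau/B$-separated.

Let $\Omega\in\mathcal J'$ be $r$-deep. By Lemma 7, the map between two successive windows sends the first arc $U$ into the complement of the second arc $S$. Hence
$$F^{t(\theta)+n}_\theta(\xi)-F^n_{\theta+t(\theta)\gamma}(\xi)$$
is within $\tau^A$ of an integer $j(\theta,\Omega)$. By continuity, this integer is constant on each subarc.

Lift each arc $U$ so that it contains the image of $\xi$ under its window. The dynamics carries this lift into the next one, shifted by $j$. The displacement over many returns is therefore the sum of the corresponding integers, up to a bounded error.

So the values of $j$ on the subarcs determine $\rho(\Omega)$. By Lemma 6, each has at most $\tau^{-4}$ possibilities as $\Omega$ ranges over $\mathcal J'$. Thus $\rho$ takes at most $\tau^{-C}$ values on the $r$-deep points of $\mathcal J'$.

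It follows that the retained $(r+1)$-deep points lie in at most $B\tau_r^{-C'}$ plateaus of $\rho$, where $C'$ does not depend on $A$. Those that are not $r$-deep lie within $w_r$ of an end of their plateau. Their measure is at most $32K\tau_r^{A-C'}\le\tau_r$, once $A$ is large.

No point of $\mathcal G_0$ is $0$-deep, and every interior point of a plateau is $r$-deep for some $r$. Removing all plateaus therefore costs at most $C\tau_0$. Only countably many of the remaining points have $\rho\in\mathbb Q+\mathbb Q\gamma$. This proves (b). ∎

## 5. Orbit-Type Statistics

We now prove Theorem 1(ii). In this section $o(1)$ denotes a quantity that tends to zero when first $B\to\infty$ and then $\kappa\to\infty$. Put $L=\lceil\log^2\kappa\rceil$. Let $N_0$ and $N_*$ be the powers of two with
$$L^{-4}\le a^2N_0<2L^{-4},\qquad 1\le a^2N_*<2,$$
and set $n_*=LN_*$. Unless stated otherwise, chains are made of the maps $\Phi_I$ of the blocks $I=[jN_0,(j+1)N_0)$, at $\omega=0$.

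### 5.1. A Random Model

The **model** is the recursion (3) with $z_n$ replaced by
$$\widetilde z_n(s)=e(\phi_n+s\cos2\pi\phi_n'),$$
where all $\phi_n,\phi'_n$ are independent and uniform on $\mathbb T$. Its sums $\widetilde X$ have bounded, independent, centered terms, and its sums $\widetilde Y$ have orthogonal terms. With Cauchy's formula in $s$, this gives Lemmas 2 and 3 for the model. Appendix B proves the following comparison.

**Lemma 9.** *Fix $D\ge1$. The map and the model can be coupled so that, with probability $1-o(1)$,*
$$\sup_{0\le s\le1}\|\Phi_I-\widetilde\Phi_I\|_{C^2}\le L^{-D}$$
*for every block $I=[jN_0,(j+1)N_0)\subset[0,L^Da^{-2}]$ that is calm for the model.*

We need two properties of the model at $s=0$. First, the one-step derivatives along a forward or backward orbit are independent with mean one. An orbit through $m$ blocks is therefore $R$-steady except with probability $m^2/R$.

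Second, the length $d\in(0,1)$ of an arc evolves by $d'=d+\frac a\pi\sin(\pi d)\cos2\pi\phi$, with $\phi$ uniform. The ratios $p=d'/d$ and $p'=(1-d')/(1-d)$ have mean one and lie in $[0,2]$. Also $|p-p'|\ge a|\cos2\pi\phi|$. Since $\sqrt{pp'}\le\frac12(p+p')-\frac1{16}(p-p')^2$, we obtain
$$\mathbb E\sqrt{d_n(1-d_n)}\le(1-a^2/32)^n .\tag{8}$$

### 5.2. Verifying the Criterion

A **trial** is a time interval of length $2n_*$. It contains $O(L^5)$ blocks. Cut each half into at least $cL/\log L$ windows, each of at least $C_1a^{-2}\log L$ steps, where $C_1$ is a large constant. Put $q=L^{200}$. Call the trial **good** if the model at $s=0$ has the following properties.

1. All its blocks are calm.
2. In each half, a forward and a backward orbit, started at independent uniform points, are $L^{11}$-steady.
3. Each of the chosen windows is a $2/q$-collapse under every $C^1$ perturbation of its blocks of size at most $q^{-10}$.

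A trial is good with probability $1-o(1)$. The first two properties fail with probability $O(1/L)$.

For the third, divide the circle into $q$ equal arcs. By (8), with probability $1-o(1)$, every chosen window maps every one of these arcs to an arc of length less than $q^{-2}$ or greater than $1-q^{-2}$. Exactly one image is long, so each window is a $1/q$-collapse. With probability $1-o(1)$ the orbits of all the endpoints are also $q^2$-steady. Lemma 5(a) then gives the third property.

By Lemma 5, each half of a good trial is an $e^{-cL}$-collapse. This remains true for every chain within $q^{-10}$ of the model. For large $\kappa$ we have $e^{-cL}\le\tau_0^A$.

*Collapse at scale $\tau_0$.* Apply Lemma 9 with $D$ large. With probability $1-o(1)$, the first trial is good and its blocks are also calm for the true map. Changes of $s$ and $\omega$ by $\tau_0$ perturb these blocks by $C\tau_0\ll q^{-10}$. Hence $\Omega$ collapses at scale $\tau_0$, with $n=n_*$ and $\xi$ the start of the steady orbit.

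*Increase of the rotation number.* Put $\sigma=q^{-11}$. At the midpoint of a trial, let $\eta^-(s)$ be the position of the forward orbit of the first half. Let $\eta^+(s)$ be the position of the backward orbit of the second half. In the model, set $\Delta^\pm=\eta^\pm(\sigma)-\eta^\pm(0)$.

The difference $\Delta_j$ between the forward orbits at $s=\sigma$ and $s=0$ is a martingale. Its increments are bounded by $a(|\Delta_j|+\sigma)$ and have conditional variance
$$\frac{a^2}{4\pi^2}\big(1-J_0(2\pi\sigma)\cos2\pi\Delta_j\big)\ge ca^2\sigma^2,$$
where $J_0$ is the Bessel function. Condition on its value $d$ at $N_*$ steps before the midpoint. Expanding second and fourth powers step by step gives
$$\mathbb E(\Delta^-)^2\ge d^2+c\sigma^2,\qquad\mathbb E(\Delta^-)^4\le C(d^4+\sigma^4).$$
By the Paley–Zygmund inequality, $|\Delta^-|\ge c\sigma$ with probability at least $c$.

The variable $\Delta^+$ is independent of $\Delta^-$, and the reflection $\eta\mapsto-\eta$ shows that it is symmetric. So with probability at least $c$, the trial is good and $|\Delta^--\Delta^+|\ge c\sigma$.

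Conjugate the second half, together with its starting points, by a rotation. This preserves the law of the model, goodness, and $\Delta^\pm$, but shifts $\eta^+$. Hence $\eta^-(0)-\eta^+(0)$ is uniform modulo one, independently of those data.

It follows that, with probability at least $c\sigma$, the trial is good and an integer separates the values of $\eta^--\eta^+$ at $s=0$ and $s=\sigma$, with margin $c\sigma$. Among $\sigma^{-2}$ consecutive independent trials, this occurs at least once with probability $1-o(1)$.

Choose $D$ so large that Lemma 9 covers all these trials and $L^{34-D}\le\sigma^2$. By Lemma 5(a), the same integer separates the two values for the true map. Thus $\eta^-(s)=\eta^+(s)$ modulo one for some $s\in[0,\sigma]$.

At this $s$ the true blocks are within $C\sigma+L^{-D}\le q^{-10}$ of the model at $s=0$. Both halves are therefore $\tau_0^A$-collapses. By Lemma 5(b), the common point lies in the first arc $U$ and in the second arc $S$. If the cell is tame, Lemma 7 gives $\rho(\Omega+w_0)>\rho(\Omega-w_0)$.

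We conclude that the set $\mathcal G$ of Proposition 8 has measure $1-o(1)$.

### 5.3. The Lyapunov Exponent

Continue the forward model orbit of the first trial through both halves. With probability $1-o(1)$ it is $L^{11}$-steady. The logarithm of its derivative over the second half is a sum of $n_*$ independent copies of $\log(1+a\cos2\pi\phi)$. These have mean $-a^2/4+O(a^4)$ and variance $O(a^2)$. The sum is therefore $(-\frac14+o(1))a^2n_*$ in probability.

Next consider the true orbit that starts from $0$ at time $n_*-n_0$. Use pieces of length at most $N_1$, with a cut at time zero. By Lemma 6, this orbit is $\tau_0^{-12}$-steady with probability $1-o(1)$. By Lemma 5(b), it then leaves the first half of the trial in $U$.

The true orbit $\eta^-(0)$ also lies in $U$, and it is within $L^{33-D}$ of the model orbit. By (7), the invariant graph at time $n_*$ is thus within $L^{-55}$ of the model orbit, in the rotating frame. Lemma 5(a) and translation invariance in $\theta$ now give
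$$\Lambda:=\frac{\log(F_\theta^{n_*})'(u(\theta))}{a^2n_*}\longrightarrow-\frac14\quad\text{in probability on }\mathbb T\times\mathcal G .$$

These variables are uniformly integrable. To see this, split a block of length $N_*$ into maximal calm dyadic blocks; single steps are calm because $a$ is small. Each part contributes at most one to the absolute logarithmic derivative.

The number of parts is at most $1+2\sum_lM_l$, where $M_l$ counts the non-calm dyadic blocks of length $2^{-l}N_*$. We have $M_l\le2^l$, and Lemma 3 gives $\mathbb EM_l\le C2^{-l/2}$. So the number of parts is uniformly integrable, and $|\Lambda|$ is bounded by an average of $L$ such numbers.

Since $\int\Lambda\,d\theta=\lambda/a^2$, it follows that
$$\int_{\mathcal G}\big|\lambda/a^2+\tfrac14\big|\,d\Omega=o(1).$$
Markov's inequality, Proposition 8 and Lemma 4 complete the proof of Theorem 1(ii). ∎

## 6. Conclusions

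At large forcing, $a\sqrt b$ governs the onset of weak chaos in (1). Incommensurate motion predominates when it is small, and weak chaos predominates when it is a large constant. This gives the law (2) for the trend observed in [MS]. It also confirms the WBA distinction on both sides, in the limit of long orbits.

The constants are not explicit, so the theorem does not certify the computed proportions at moderate $b$. Part (ii) fixes $\kappa$ before letting $b\to\infty$, and does not cover the whole range $b^{-1/2}\ll a<1$. We have not treated the noninvertible range $a>1$.

## Appendix A. Weighted Birkhoff Averages

*Proof of Lemma 4.* The link between unbounded deviations and sensitivity is known; see [JS, GJK]. We include the short argument needed here.

Let $\psi(\theta)=F_\theta(u(\theta))-u(\theta)-\rho$. It is bounded and has mean zero. It is not a measurable coboundary. Indeed, if $\psi=\chi(\cdot+\gamma)-\chi$, then $e(u-\chi)$ is an eigenfunction of the rotation with eigenvalue $e(\rho)$. This forces $\rho\in\mathbb Z+\mathbb Z\gamma$.

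*(W2).* If $u$ had a continuous version on an arc, invariance would give one on the whole circle. If its degree is $k$, then $\rho=k\gamma$ modulo one, a contradiction.

*(W3).* Suppose that for some $y$ the oscillation of $F^n_\theta(y)$ over an open arc of $\theta$ is bounded in $n$. Finitely many images of the arc cover the circle. By monotonicity, $F^n_\theta(y)-y$ then has uniformly bounded oscillation on the torus.

The Birkhoff sums of $\psi$ are thus bounded, and their upper limit exhibits $\psi$ as a coboundary. This is impossible. Every horizontal segment is therefore eventually stretched around the fiber circle, which gives sensitivity.

*(W4).* The displacements of $x$ and $y$ differ by a continuous coboundary. Add it to $\psi$; the result is still not a coboundary. Put $\psi_t=\psi(\theta+t\gamma)$ and $W(s)=\Psi(s)-\Psi(s-1)$. We prove the stronger claim that $\sum_T10^{-\mathrm{dig}_T}=\infty$ almost everywhere.

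Suppose not. Replacing an orbit by the orbit on the graph that attracts it exponentially changes the $T$th term by $O(T^{-2})$. Hence
$$\chi_M=\sum_{t\ge1}k_M(t)\psi_t,\qquad k_M(t)=\sum_{T\le M}\frac{W(t/T)}T,$$
converges as $M\to\infty$ on a set of $\theta$ of positive measure.

The function $v\mapsto W(1/v)/v$, extended by zero to $v\le0$, is a Schwartz function. Poisson summation gives
$$k_\infty(t)=c_*+O(t^{-3}),\qquad c_*=\int_0^1\Psi(s)\Big(\frac1s-\frac1{s+1}\Big)ds>0 .$$

The second differences of $k_\infty-k_M$ are $O(M^{-2})$ everywhere, and $O(t^{-3})$ for $t>2M+1$. The Birkhoff sums of $\psi$ are $o(t)$ almost everywhere. Summation by parts therefore gives, almost everywhere,
$$\chi_M(\theta)-\chi_M(\theta+\gamma)\longrightarrow\sum_{t\ge1}\big(k_\infty(t)-k_\infty(t-1)\big)\psi_t=c_*\psi(\theta)+\chi_*(\theta)-\chi_*(\theta+\gamma),$$
where $\chi_*=\sum_{t\ge0}(k_\infty(t)-c_*)\psi_t$ is bounded.

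The convergence set of $\chi_M$ is thus invariant, and so has full measure. In the limit, the last identity makes $\psi$ a coboundary, a contradiction. ∎

## Appendix B. Exponential Sums

We use the expansion $e^{iB\sin2\pi\theta}=\sum_kJ_k(B)e(k\theta)$ and three standard facts about Bessel functions [Ol, Wa]. First,
$$J_m(x)^2\le C\big(|x^2-m^2|+|m|^{4/3}\big)^{-1/2}.\tag{9}$$
Second, for each $\mu>0$, $J_m(x)$ decays exponentially in $|m|$, uniformly for $|m|\ge(1+\mu)|x|$. Third, Debye's formula holds uniformly for $|k|\le(1-\mu)B$:
$$J_k(B)=c_k\big(\cos\varphi(k)+o(1)\big),\tag{10}$$
where
$$c_k^2=\frac2{\pi\sqrt{B^2-k^2}},\qquad\varphi(k)=\sqrt{B^2-k^2}-k\arccos\frac kB-\frac\pi4 .$$

### B.1. Moments

*Proof of Lemma 2.* Let $\Sigma=\sum_{0\le n<N}z_n$. The main claim is
$$\big\||\Sigma|^2\big\|_{3/2}\le CN .\tag{11}$$
By splitting the sum we may assume $N\le B/4$.

*Short sums.* Let $N\le\sqrt B$. In $\mathbb E|\Sigma|^4$, integration in $\Omega$ leaves only the quadruples $(n,n+j+k;\,n+j,n+k)$. Each contributes $J_0(4B\sin\pi j\gamma\,\sin\pi k\gamma)$. Thus
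$$\mathbb E|\Sigma|^4\le2N^2+CNB^{-1/2}\Big(\sum_{0<j<N}\|j\gamma\|^{-1/2}\Big)^2\le CN^2 .$$

*Long sums: the mean in $\theta$.* Now let $N>\sqrt B$. We omit exponentially small Bessel tails. With $D_N(t)=\sum_{0\le n<N}e(nt)$,
$$\sigma(\Omega):=\int|\Sigma|^2d\theta=\sum_kJ_k(B)^2|D_N(\Omega+k\gamma)|^2 .$$
Separation gives $\sum_{|k|\le2B}|D_N(\Omega+k\gamma)|^2\le CNB$, and (9) gives $\sum_k|J_k(B)|^3\le CB^{-1/2}$. By Hölder's inequality,
$$\int\sigma^{3/2}d\Omega\le C(NB)^{1/2}B^{-1/2}N=CN^{3/2}.$$

*Most other modes.* The coefficient of $e(j\Omega+m\theta)$ in $|\Sigma|^2$ vanishes unless $|j|<N$. Its modulus is at most
$$d_m|J_m(2B\sin\pi j\gamma)|,\qquad d_m=\min(N,\|m\gamma\|^{-1}).$$
The bound (9) at $x=2B\sin\pi t$ has at most four monotone pieces in $t$. Compare its sum over the separated points $j\gamma$ with its integral. For $0<|m|\le4B$ and $v=|m|/2B$, this gives
$$\sum_{|j|<N}J_m(2B\sin\pi j\gamma)^2\le\frac{CN}B\big(v^{-1/2}+|1-v|^{-1/2}\big)+C|m|^{-2/3}.\tag{12}$$
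Here we used that $\int_0^1|\sin^2\pi t-v^2|^{-1/2}dt$ has only logarithmic singularities, at $v=0$ and $v=1$.

By separation, $\sum_{0<|m|\le M}d_m^2\le CMN$, and the sum of $d_m^2$ over any $N$ consecutive integers is at most $CN^2$. Multiply (12) by $d_m^2$ and sum over
$$\mathcal M=\{m\ne0:\ ||m|-2B|\ge N\}.$$
Use dyadic ranges for the singularities at zero, and ranges of length $N$ near $\pm2B$. The total is at most $CN^2+CNB^{1/3}\le CN^2$. So every bounded Fourier multiplier in $\theta$ supported in $\mathcal M$ sends $|\Sigma|^2$ to a function of $L^2$ norm $O(N)$.

*Modes near $\pm2B$.* Let $\mathsf F_n$ be the Fejér kernel, and put
$$\mathsf V=2\cos(2\pi\lfloor2B\rfloor\theta)\,(2\mathsf F_{4N}-\mathsf F_{2N}).$$
The multiplier of $\mathsf V$ vanishes at zero and equals one when $||m|-2B|<N$. The functions
$$|\Sigma|^2-\sigma-\mathsf V*|\Sigma|^2\qquad\text{and}\qquad \mathsf F_n*|\Sigma|^2-\sigma\quad(n=2N,4N)$$
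therefore have $L^2$ norm $O(N)$. Since $|\mathsf V|\le4\mathsf F_{4N}+2\mathsf F_{2N}$, the bound on $\sigma$ now gives (11).

*Second-order sums and suprema.* Translating $\theta$ extends (11) to any interval. For real arguments, $2Y^{++}=(X^+)^2-a^2\sum z_n^2$, and $Y^{--}$ is the conjugate of $Y^{++}$. The sums $Y^{+-}$ and $Y^{-+}$ are the negative and positive frequency parts of $|X^+|^2$ in $\Omega$. The M. Riesz projection theorem bounds them in $L^{3/2}$.

Up to exponentially small errors, all these sums are trigonometric polynomials of degree $O(B)$ in $\theta$ and $\Omega$. Taylor expansion in $(s,\omega)$ and Bernstein's inequality give the bounds on the suprema. ∎

### B.2. Gaussian Approximation

Let $d_W$ be the Wasserstein distance, that is, the least mean distance over all couplings. Write $z_n(s)$ for $z_n$ at $(\theta+s/B,\Omega)$.

**Lemma 10.** *Fix $M$, a set $\mathcal S\subset[0,1]$ of at most $M$ points, and $0<\mu<\frac14$. Let $\mu B\le N\le2\mu B$. Define*
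$$Z_{j,s}=N^{-1/2}\sum_{jN\le n<(j+1)N}z_n(s)\qquad(0\le j<M,\ s\in\mathcal S).$$
*Let $G$ be the centered complex Gaussian vector with*
$$\mathbb EG_{j,s}\overline{G_{j',s'}}=\delta_{jj'}J_0(2\pi(s-s')),\qquad \mathbb EG_{j,s}G_{j',s'}=0 .$$
*Then $\limsup_{B\to\infty}d_W(Z,G)\le CM^C\mu^c$.*

*Proof.* Let $d\le M^2$ be the dimension. We have $Z=\sum_kJ_k(B)e(k\theta)v_k(\Omega)$, where
$$(v_k)_{j,s}=N^{-1/2}e(ks/B)\sum_{jN\le n<(j+1)N}e(n(\Omega+k\gamma)).$$
Here $\int|v_k|^2d\Omega=d$ and $|v_k|^2\le dN$. With independent uniform angles $\varphi_k$, put
$$Z'=\sum_{|k|\le(1-\mu)B}c_k\cos(\varphi_k)\,e(k\theta)v_k(\Omega).$$

*Step 1: randomizing the Bessel phases.* Let $\delta<\mu/2$, and let $r$ be uniform on $\{1,\dots,\lfloor\delta B\rfloor\}$. The vector $Z(\theta,\Omega-r\gamma)$ has the law of $Z$. Up to factors $e(rs/B)=1+O(\delta)$ in its entries, it equals
$$e(r\theta)\sum_kJ_{k+r}(B)e(k\theta)v_k(\Omega).$$
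Removing the terms with $|k|>(1-\mu)B$ costs at most $C\sqrt d\,\mu^{1/4}$ in $L^2$, for large $B$. Removing, from this sum and from $Z'$, those with $\|\Omega+k\gamma\|>H/B$ costs $C(d/\mu H)^{1/2}$.

At most $CH$ indices $k_i$ remain, and they are $cB/H$-separated. By (10),
$$J_{k_i+r}(B)=c_{k_i}\big(\cos\varphi(k_i+r)+O(\delta/\mu)+o(1)\big),\qquad c_{k_i}|v_{k_i}|\le C\sqrt d .$$

We claim that, as $r$ varies, the angles $\varphi(k_i+r)$ are asymptotically independent, uniform, and independent of $e(r\theta)$, uniformly in $(\theta,\Omega)$. Along any sequence of parameters, pass to a subsequence on which the number of indices is constant and $k_i/B\to u_i$. The $u_i$ are distinct.

For a nonzero integer vector $(m_i)$, uniformly in $v=r/B\in[0,\delta]$,
$$B\sum_im_i\varphi''(k_i+r)\longrightarrow\sum_im_i\big(1-(u_i+v)^2\big)^{-1/2}.$$
The limit is analytic. It is not identically zero, because the term with the largest $u_i$ among those present blows up first as $v$ increases. So it has finitely many zeros in $[0,\delta]$.

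Away from these zeros, van der Corput's second-derivative test bounds the Weyl sum by $O(\sqrt B)$, whatever linear term is added to the phase. This proves the claim.

Letting $B\to\infty$, then $\delta\to0$, and then $H\to\infty$, we may replace $Z$ by $e(r\theta)Z'$ at cost $C\sqrt d\,\mu^{1/4}$. The law of $G$ is invariant under multiplication by a phase. It therefore suffices to compare $Z'$ with $G$, conditionally on $(\theta,\Omega)$.

*Step 2: the central limit estimate.* Conditionally, $Z'$ is a sum of independent centered vectors. The sum $m_3$ of their third absolute moments has mean at most $Cd^{3/2}\mu^{1/4}$, since $Nc_k^2\le C\sqrt\mu$ and $\sum c_k^2\le C$.

Smooth a 1-Lipschitz test function with a Gaussian of width $t$, and use Lindeberg replacement. The distance from $Z'$ to the Gaussian with the same real covariance is at most $C(t\sqrt d+m_3/t^2)$. The best $t$ gives $C(dm_3)^{1/3}$.

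It remains to compare covariances. By orthogonality in $\theta$, the conditional expectations of $Z'_{j,s}Z'_{j',s'}$ have mean square at most $CN\max c_k^2\le C\sqrt\mu$. The conditional expectation of $Z'_{j,s}\overline{Z'_{j',s'}}$ is
$$\frac1N\sum_{n,n'}e((n-n')\Omega)\,\Gamma(n-n'),\qquad\Gamma(l)=\frac12\sum_{|k|\le(1-\mu)B}c_k^2\,e\big(k(s-s')/B+kl\gamma\big),$$
where $n,n'$ range over the two blocks.

A Riemann sum gives $\Gamma(0)=J_0(2\pi(s-s'))+O(\sqrt\mu)$. For $l\ne0$, summation by parts gives $|\Gamma(l)|\le C/(B\sqrt\mu\,\|l\gamma\|)$. Since $\sum_{0<|l|\le MN}\|l\gamma\|^{-2}\le CM^2N^2$, the terms with $n\ne n'$ have mean square at most $CM^2\mu$.

Finally, centered Gaussians with real covariance matrices $\mathsf C,\mathsf C'$ are within distance $C\sqrt d\,\|\mathsf C-\mathsf C'\|^{1/2}$. This proves the lemma. ∎

### B.3. Coupling

*Proof of Lemma 9.* Put $\delta=L^{-8D}$, and let $N_2$ be the power of two with $\delta\le a^2N_2<2\delta$. Cut time into blocks of length $N_2$, and each block $I$ into $M_1$ equal parts $I_i$. Let $\mathcal S$ be a grid of mesh $1/M_2$. The integers $M_1$, a power of two, and $M_2$ will be bounded by fixed powers of $L$.

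Apply Lemma 10 to all the parts, with $\mu=\delta/(M_1\kappa^2)$. Its bound is $O(\kappa^{-c})$. The corresponding model vector converges to the same Gaussian by the ordinary central limit theorem.

We may therefore couple the underlying variables so that all the normalized sums over the parts, for $s\in\mathcal S$, agree to $O(\kappa^{-c})$ in $L^1$. By Lemma 2 and interpolation, this also holds in $L^2$, with a smaller $c$.

For the second-order sums,
$$Y_I^{\alpha\beta}=\sum_{i<j}X^\alpha_{I_i}X^\beta_{I_j}+\mathcal R^{\alpha\beta},\qquad\mathcal R^{\alpha\beta}=\sum_iY_{I_i}^{\alpha\beta}.$$
In the model, orthogonality gives $\|\widetilde{\mathcal R}\|_2\le CM_1^{-1/2}$. For the true map,
$$2\mathcal R^{++}=\sum_i(X^+_{I_i})^2-a^2\sum_{n\in I}z_n^2,\qquad\mathcal R^{+-}+\mathcal R^{-+}=\sum_i|X^+_{I_i}|^2-a^2N_2 .$$
The term $a^2\sum z_n^2$ has $L^2$ norm $a^2\sqrt{N_2}\to0$. The Gaussian comparison thus shows that both right sides are $O(M_1^{-1/2})$ in $L^1$. They are bounded in $L^{3/2}$, and so are $O(M_1^{-c})$ in $L^{5/4}$. The Riesz projection in $\Omega$ separates $\mathcal R^{+-}$ from $\mathcal R^{-+}$ with the same bound.

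Lemma 2 and Cauchy's formula control the variation between grid points. Hence
$$\mathbb E\sup_{0\le s\le1}\big(|X_I-\widetilde X_I|+|Y_I-\widetilde Y_I|\big)\le CM_2M_1^{-c}+C/M_2\le\delta^{3/2},$$
on choosing $M_2$ and then $M_1$. Lemma 3 also gives $\mathbb E(Q^3+\widetilde Q^3)\le C\delta^{3/2}$ for each block.

Sum over the $O(L^D/\delta)$ blocks and use Markov's inequality. With probability $1-o(1)$,
$$\sum_I\ \sup_{0\le s\le1,\ |\operatorname{Im}\eta|\le2}|\Phi_I-\widetilde\Phi_I|\le L^{-2D}.$$

Inside a calm model block of length $N_0$, every partial composition is near the identity and 2-Lipschitz on $|\operatorname{Im}\eta|\le1$. Replace its sub-blocks of length $N_2$ by the true ones, one at a time. On $|\operatorname{Im}\eta|\le\frac12$ the composition changes by at most $2L^{-2D}$. Cauchy's estimate gives the stated $C^2$ bound. ∎
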